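# A short construction of p-adic families of modular forms on Hodge type Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Brasca's theorem on overconvergent modular sheaves for Shimura varieties of Hodge type with non-empty ordinary locus. The proof consists of three lemmas on the Hodge–Tate period matrix of a single abelian variety and a compactness argument at finite level. It needs no theory of canonical subgroups, no integral Hodge tensors, no Serre–Tate theory and no perfectoid Shimura variety. Non-proper Shimura varieties are included.

## 1. Introduction

### Setting

We work in the setting of [Bra]. Let $(G,X)$ be a Shimura datum of Hodge type, with $G\subset \mathrm{GSp}(V)$ and $\dim V=2g$. We assume that:

- $G$ extends to a closed reductive $\mathbb Z_p$-subgroup of $\mathrm{GSp}(\Lambda)$, for a self-dual lattice $\Lambda\subset V_{\mathbb Q_p}$;
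- the tame level $K^p$ is sufficiently small;
- the ordinary locus modulo $p$ is non-empty.

The completed reflex field is then $\mathbb Q_p$ [Lee, Cor. 1.0.2]. As in [Bra], we fix a Hodge cocharacter $\mu$ over $\mathbb Z_p$. It splits $\Lambda=\Lambda_0\oplus\Lambda_1$ into Lagrangians of weights $0$ and $1$. We write $\gamma_{ij}:\Lambda_j\to\Lambda_i$ for the blocks of a matrix $\gamma$.

**Groups.** Let $P\subset G$ be the parabolic stabilizing $\Lambda_1$. Put $M=Z_G(\mu)\cap\mathrm{Sp}(\Lambda)$, which is the group $M^\circ$ of [Bra]. Since $Z_G(\mu)=M\times\mu(\mathbb G_m)$, the group $M$ is reductive. It is a closed subgroup of $\mathrm{GL}(\Lambda_0)$, and $\gamma\mapsto\gamma_{00}$ is a split surjection $P\to M$.

Fix a Borel subgroup $B=TN$ of $M$ over $\mathbb Z_p$, with opposite unipotent group $\bar N$. Its preimage in $P$ is a Borel subgroup of $G$, whose unipotent radical we call $\mathbf N$. Let $J\subset M(\mathbb Z_p)$ and $I\subset G(\mathbb Z_p)$ be the corresponding Iwahori subgroups. Write $M_n,T_n,N_n,\bar N_n$ for the affinoid groups of integral elements congruent to $1$ modulo $p^n$. Put
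$$J^{(n)}=JM_n,\qquad T^{(n)}=T(\mathbb Z_p)T_n,\qquad \bar N^{(n)}=(J\cap\bar N)\bar N_n .$$

**Varieties.** Let $S/\mathbb Q_p$ be the Shimura variety of level $K^pI$. It carries a principally polarized abelian scheme $A$. Put $\omega=\omega_{A^\vee}\cong\omega_A$. Choose tensors $s_i\in V^\otimes$ whose pointwise stabilizer is $G$. They give Hodge cycles on $A$.

Consider the graded isomorphisms
$$(\Lambda_0\oplus\Lambda_1)\otimes\mathcal O\ \xrightarrow{\sim}\ \mathrm{gr}\,H_1^{\rm dR}(A)=\omega\oplus\mathrm{Lie}\,A$$
that send $s_i$ to $\mathrm{gr}^0 s_{i,\rm dR}$. Their restrictions to $\Lambda_0$ form the usual $M$-torsor of frames $F\subset\mathrm{Isom}(\Lambda_0\otimes\mathcal O_S,\omega)$. Put $Y=F/N$. For a dominant character $k$ of $T$, the classical sheaf $\omega^k_{\rm cl}$ consists of the functions on $Y$ with $f(ys)=k(s)f(y)$ for $s\in T$.

Let $\mathrm{Hdg}\in[0,1]$ be the truncated valuation of the Hasse invariant of the semi-abelian model of $A$. Let $S(v)\subset S^{\rm an}$ be the usual strict neighbourhood of the ordinary multiplicative locus. Explicitly, it is the locus where $\mathrm{Hdg}\le v$ and the Lagrangian subgroup of $A[p]$ given by the level structure is killed by the Hodge–Tate map modulo $p$ (recalled in §2).

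**Weights.** A *weight* is a continuous character $\kappa:T(\mathbb Z_p)\to R^\times$ of one of two kinds:

- a *single weight*, where $R$ is a complete valued field over $\mathbb Q_p$;
- a *family*, where $\kappa$ is the universal character of an affinoid open of weight space, with ring $R$.

In both cases $\mathcal U$ denotes the analytic spectrum of $R$. For large $n$, using $\exp$ and $\log$, the character $\kappa$ extends analytically to $T^{(n)}$. We then call it *$n$-analytic*.

Let $V_\kappa$ be the space of $R$-valued analytic functions on $J^{(n)}$ with $f(hb)=\kappa(b)f(h)$ for $b\in B\cap J^{(n)}$. By the Iwahori decomposition, $V_\kappa\cong\mathcal O(\bar N^{(n)})\hat\otimes R$.

### The theorem

**Theorem.** *For each $n\ge1$ there is $v_n>0$ with the following property. For every rational $v\in(0,v_n]$ and every $n$-analytic weight $\kappa$, there is a sheaf $\omega^\kappa$ on $S(v)\times\mathcal U$ such that:*

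**(a)** *Every point of $S(v)$ has a neighbourhood with a finite étale Galois cover, independent of $\kappa$, over which $\omega^\kappa\cong\mathcal O\hat\otimes V_\kappa$. The formation of $\omega^\kappa$ commutes with specialization of the weight.*

**(b)** *For a dominant algebraic weight $k$ there is a Hecke-compatible injection $\omega^k_{\rm cl}\hookrightarrow\omega^k$. Locally it is the inclusion of the algebraic induction in $V_k$. It is an isomorphism if $M$ is a torus.*

**(c)** *The prime-to-$p$ Hecke algebra, and in particular the unramified one, acts on the Banach $R$-module $H_\kappa$ of bounded global sections of $\omega^\kappa$.*

**(d)** *A Hecke operator $U$ at $p$ acts on $H_\kappa$, commutes with the operators in (c), and is completely continuous. All these operators commute with specialization.*

Since every weight is $n$-analytic for some $n$, this gives the main theorem of [Bra]. The hypothesis $p\neq 2$ made there is not used. Three comments fix the meaning of the statement.

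1. For a single weight, "completely continuous" means a norm limit of finite rank operators. For a family we mean that, with $H_\kappa^\circ$ the unit ball, the image of $U$ on $H^\circ_\kappa/p^j$ is finitely generated over $R^\circ$ for all $j$. On projective Banach modules the two conditions are equivalent.
2. The space $S(v)$ includes points of bad reduction, and boundedness amounts to holomorphy at the boundary. Parts (a)–(c) also hold on the good reduction locus alone, but (d) can fail there. For the modular curve in weight $0$, the operator $U/p$ sends $j^{pi}$ to $j^i$ modulo $p$ on the ordinary locus, for all $i$.
3. The space $S(v)$ is a finite étale cover of the locus $\mathrm{Hdg}\le v$ at hyperspecial level (§3). Direct image gives a sheaf on that locus with the same global sections.

### Earlier proofs, and what is new

The Siegel case is due to Andreatta, Iovita and Pilloni [AIP]. Brasca's proof builds on their modified Hodge bundle and on Fargues's higher canonical subgroups [Far]. It also uses the integral models of Kisin and Lovering, and Noot's theorem on Serre–Tate coordinates. Its main step shows that a modified lattice of tensors is locally free and has marked sections.

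Boxer and Pilloni [BP] prove much more general results. Their construction uses perfectoid Shimura varieties and their compactifications, the Hodge–Tate period map, and the comparison of torsors in families from [CS]. The constructions in [DRW] and [Zha] are also perfectoid. Takaya [Tak] obtains canonical level structures, and a compact $U_p$ in the proper case, from the stack of local shtukas.

What is new here is the proof, which uses none of those tools. Write the Hodge–Tate map of one abelian variety as a $g\times 2g$ matrix $(a\ b)$.

- When $a$ is invertible, it is itself a point of the torsor $F$. So we can take a ball around it, and no lattice of tensors has to be constructed.
- Overconvergence follows because an open neighbourhood of the ordinary locus in a compact space contains a strict neighbourhood.
- The single number $\mathrm{val}\det a$ controls both the Hasse invariant and its contraction under $U$.

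Several ideas are borrowed. Defining forms as functions on a tube around the Igusa tower goes back to [Pil], [AIS] and [AIP]. Contracting the fibres with a strictly dominant element is as in [AIP] and [BP]. The congruence in Lemma 2 is familiar from the theory of canonical subgroups, Step 2 of Lemma 3 adapts the Katz–Lubin argument [Kat], and Lemma 5 is due to Pilloni and Stroh [PS]. We prove each of these statements. We do not construct eigenvarieties, and $v_n$ is not explicit.

### What we quote

Besides standard facts on Shimura varieties in characteristic zero and on group schemes, we use the following.

**(HT)** The Hodge–Tate decomposition of an abelian variety respects Hodge cycles. This is stated precisely in §2.

**(FC)** The Siegel moduli scheme of sufficiently small level prime to $p$ has a projective compactification over $\mathbb Z_p$, over which the universal abelian scheme extends to a semi-abelian scheme [FC, IV.6.7, V.5.8].

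We use Berkovich spaces, and all analytic domains are strict. We need four general facts about them.

**(A1)** The $\bar{\mathbb Q}_p$-points are dense in an analytic domain, even after removing a nowhere dense Zariski closed subset. So inclusions of closed domains can be checked on such points.

**(A2)** A flat morphism sends compact domains to compact domains [BL, Cor. 5.11]. A smooth morphism has a section over a finite étale cover of some neighbourhood of each point of its image [Ber2, §3].

**(A3)** On a normal space, a bounded analytic function extends across a nowhere dense Zariski closed subset [Bar, §3].

**(A4)** Let $Q'\subset Q$ be affinoid domains in the analytification of a variety, with $Q'$ in the interior of $Q$. Then $\mathcal O(Q)\to\mathcal O(Q')$ is a limit of finite rank operators. This follows from [Ber1, §2.5] by truncating power series.

## 2. The period matrix

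Put $C=\mathbb C_p$, with $\mathrm{val}(p)=1$ and $|p|=p^{-1}$. The norm of a matrix is the largest absolute value of its entries.

Let $A$ be an abelian variety over $\bar{\mathbb Q}_p$. Let $\mathcal E/\mathcal O_C$ be the semi-abelian model of $A^\vee$, and let $\omega^+$ be its conormal module. The quasi-finite flat group $\mathcal E[p^m]$ has conormal module $\omega^+/p^m$. Its *finite part* is the open and closed finite flat subgroup with the same special fibre.

By the Weil pairing, a point $\lambda\in A[p^m]$ is a character $\chi_\lambda$ of $A^\vee[p^m]$. This character extends to the finite part, because the Cartier dual of the finite part is finite over $\mathcal O_C$. The forms $\chi_\lambda^*(dq/q)\in\omega^+/p^m$ define, in the limit, the *Hodge–Tate map*
$$\alpha:T_pA\to\omega^+ .$$
It commutes with isogenies.

> **(HT)** The Hodge–Tate decomposition $T_pA\otimes C\cong(\omega_{A^\vee}\otimes C)\oplus(\mathrm{Lie}\,A\otimes C(1))$ has first component $\alpha$. It sends the étale realization of a Hodge cycle $s$ to $\mathrm{gr}^0s_{\rm dR}$.

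The second assertion is the associated graded form of the theorem of Blasius and Wintenberger ([Bla], [Moo, §5.6]). The first is the usual description of the Hodge–Tate map; see [Sch1, §4] and, for bad reduction, [Sch2, §III.3]. The statement concerns one abelian variety with $p$ inverted, and says nothing about integrality or families. Both earlier approaches also rest on the Blasius–Wintenberger theorem, through Kisin's models and through [CS].

Let $S_m$ be the Shimura variety of principal level $p^m$, and let $S_\infty$ be the *set* $\varprojlim S_m(\bar{\mathbb Q}_p)$. An element $\xi\in S_\infty$ above $x\in S(\bar{\mathbb Q}_p)$ gives a tensor-preserving isomorphism $\eta:\Lambda\to T_pA_x$. Its *period matrix* is
$$\alpha\circ\eta=(a\ \ b),\qquad a:\Lambda_0\to\omega^+,\quad b:\Lambda_1\to\omega^+ .$$
We extend $a$ and $b$ linearly over $C$. Put $\delta(\xi)=\mathrm{val}\det a\in[0,\infty]$, computed in bases of $\Lambda_0$ and $\omega^+$. When $a$ is invertible, put $z(\xi)=a^{-1}b$.

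For $\gamma\in G(\mathbb Q_p)$, the point $\xi\gamma$ corresponds to the quasi-isogenous abelian variety with Tate module $\eta(\gamma\Lambda)$ and level structure $\eta\gamma$. The quasi-isogeny identifies the spaces $\omega^+\otimes C$ and the fibres of $F$. Under this identification,
$$(a\ \ b)(\xi\gamma)=(a\ \ b)(\xi)\cdot\gamma. \tag{1}$$

**Lemma 1.** *(i) If $a(\xi)$ is invertible, then $a(\xi)\in F_x(C)$.*

*(ii) If $\mathrm{Hdg}(x)=0$, then some $G(\mathbb Z_p)$-translate of $\xi$ has $\delta=0$ and $b=0$.*

*Proof.* Choose a graded tensor-preserving frame of $\mathrm{gr}\,H_1^{\rm dR}(A_x)\otimes C$, and let $\tau\in F_x(C)$ be its restriction to $\Lambda_0$. By (HT), this frame differs from $\eta$ by some $\gamma\in G(C)$. Hence
$$(a\ \ b)=\tau\cdot(\gamma_{00}\ \ \gamma_{01}). \tag{2}$$

(i) Here $\gamma_{00}$ is invertible. So $\gamma=u\,l\,\bar u$ in $\mathrm{GL}(V_C)$, where $l$ is block diagonal with $l_{00}=\gamma_{00}$, the map $u-1$ raises $\mu$-weights, and $\bar u-1$ lowers them. Each $s_i$ has weight $0$ and satisfies $l\bar us_i=u^{-1}s_i$. Comparing the parts of weight $0$ gives $ls_i=s_i$. Thus $l\in Z_G(\mu)$, so $\gamma_{00}\in M(C)$ and $a=\tau\gamma_{00}\in F_x(C)$.

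(ii) The connected $p$-divisible group of $\mathcal E$ is $\mu_{p^\infty}^g$. Restricting characters to it gives a surjection $T_pA\to\mathbb Z_p^g$. The map $\alpha$ is this surjection followed by $e_i\mapsto dq_i/q_i$, and these forms are a basis of $\omega^+$.

So the kernel of $(a\ b)$ on $V_C$ is defined over $\mathbb Q_p$. By (2), it is a $G(C)$-translate of $\Lambda_1\otimes C$. It is therefore a point of
$$(G/P)(\mathbb Q_p)=(G/P)(\mathbb Z_p)=G(\mathbb Z_p)/P(\mathbb Z_p).$$
After translating $\xi$, the kernel is $\Lambda_1\otimes C$. Then $b=0$ and $a(\Lambda_0)$ spans $\omega^+$. ∎

**Lemma 2.** *If $\delta(\xi)<1/p$, then $\mathrm{Hdg}(x)=(p-1)\delta(\xi)$.*

*Proof.* Over $\mathcal O_C/p$, Verschiebung commutes with $\chi_\lambda$ and is the identity on $\mu_p$. Hence $\mathrm{Ver}^*\alpha(\lambda)=\alpha(\lambda)^{(p)}$. The Hasse invariant is $\mathrm{Ha}=\det\mathrm{Ver}^*$, so
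$$\mathrm{Ha}\cdot\det a\equiv(\det a)^p\pmod p .$$
The right side has valuation $p\delta<1$. Comparing valuations gives the result. ∎

Fix an element $t$ of the torus $T(\mathbb Q_p)\mu(\mathbb Q_p^\times)$ such that
$$t\Lambda_0\supset\Lambda_0,\qquad t\Lambda_1\subset p\Lambda_1,\qquad \mathrm{val}\,\beta(t)\ge1\ \text{ for every root $\beta$ in $N$}. \tag{3}$$
Since $G$ contains the scalars, we can take $t=p^{-c}\rho(p)\mu(p)^{2c+1}$, where $\rho$ is the sum of the positive coroots of $M$ and $c$ is large. Write $t_0\in T(\mathbb Q_p)$ and $t_1$ for the diagonal blocks of $t$.

**Lemma 3.** *If $\delta(\xi)<1/p$, then $\delta(\xi t)\le\delta(\xi)/p$.*

*Proof.* Let $L=L_0\oplus L_1$ be a graded lattice in $V_{\mathbb Q_p}$. The abelian variety with Tate module $\eta(L)$ gives a semi-abelian scheme $\mathcal E_L$ and a lattice $\omega_L^+\subset\omega^+\otimes C$. Let $\delta(L)\ge0$ be the colength of $a(L_0\otimes\mathcal O_C)$ in $\omega^+_L$, that is, the valuation of the determinant of the inclusion. Then $\delta(t\Lambda)=\delta(\xi t)$.

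An inclusion $L'\subset L$ gives an isogeny $\mathcal E_L\to\mathcal E_{L'}$, which induces an inclusion $\omega^+_{L'}\subset\omega^+_L$. Its kernel is quasi-finite and flat, so the special fibre of the kernel has order at most $[L:L']$.

*Step 1.* Shrinking $L_1$ does not increase $\delta(L)$. Neither does enlarging $L_0$. To see this, enlarge $L_0$ with index $p$. Then $a(L_0\otimes\mathcal O_C)$ grows by length $1$, while $\omega_L^+$ grows by the conormal module of the kernel of the isogeny. That module is killed by $p$. It is also cyclic, because the special fibre of the kernel has order at most $p$. So it has length at most $1$.

By (3), it follows that $\delta(\xi t)\le\delta'$, where $\delta'=\delta(\Lambda_0\oplus p\Lambda_1)=\delta(\xi\mu(p))$.

*Step 2.* We show that $\delta'=\delta(\xi)/p$. Let $\mathcal E'=\mathcal E_{\Lambda_0\oplus p\Lambda_1}$. There are isogenies $\phi:\mathcal E\to\mathcal E'$ and $\psi:\mathcal E'\to\mathcal E$, both of generic degree $p^g$, with $\phi\psi=p$. Put
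$$d=\mathrm{val}\det\phi^*=\delta(\xi)-\delta'<1/2 .$$
Then $\psi^*=p(\phi^*)^{-1}$ vanishes modulo $p^{1-d}$. So over $\mathcal O_C/p^{1-d}$, the map $\psi$ has zero differential and factors through Frobenius, say $\psi=\theta\circ\mathrm{Fr}$.

On the special fibre, $\ker\psi$ has order at most $p^g$, which is the order of $\ker\mathrm{Fr}$. Hence $\theta$ has trivial kernel there, and $\theta^*$ is invertible. From $\mathrm{Ver}\circ\mathrm{Fr}=p=\phi\theta\circ\mathrm{Fr}$ we get $\mathrm{Ver}=\phi\theta$. Since $d<1-d$, this shows that $\mathrm{Hdg}(\mathcal E')=d$. Lemma 2 now gives $d=(p-1)\delta'$, so $\delta(\xi)=p\delta'$. ∎

## 3. The tubes

For an integer $r\ge1$, call $\xi$ *$r$-good* if $\delta(\xi)<1/p$ and $z(\xi)\equiv0\pmod{p^r}$.

**Lemma 4.** *Let $\xi$ be $r$-good and let $\gamma\in G(\mathbb Z_p)$. Then $\xi\gamma$ is $r$-good if and only if $\gamma \bmod p^r$ lies in $P$. In that case $a(\xi\gamma)=a(\xi)h$, with $h\in M(\mathcal O_C)$ and $h\equiv\gamma_{00}\pmod {p^r}$.*

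*Proof.* By (1),
$$a(\xi\gamma)=a(\xi)(\gamma_{00}+z\gamma_{10}),\qquad b(\xi\gamma)=a(\xi)(\gamma_{01}+z\gamma_{11}), \tag{4}$$
where $z=z(\xi)$. Put $h=\gamma_{00}+z\gamma_{10}$. If $\xi\gamma$ is $r$-good, then $\gamma_{01}\equiv h\,z(\xi\gamma)\equiv0$ modulo $p^r$. Conversely, if $\gamma_{01}\equiv0$, then $h\in\mathrm{GL}_g(\mathcal O_C)$, and (4) shows that $\xi\gamma$ is $r$-good. Finally, $h\in M$ by Lemma 1(i). ∎

Fix $n\geq 1$ and put $m=n+2$. The variety $S_m$ is finite over the Siegel variety. Let $\mathcal X$ be the normalization in $S_m$ of the compactification in (FC). It is normal, and proper and flat over $\mathbb Z_p$. It contains $S_m$ as a dense open subset. It carries a semi-abelian scheme $\mathcal E$ extending $A^\vee$, whose conormal sheaf we again call $\omega$. We need nothing else about $\mathcal X$.

**Lemma 5.** *There is a map $\Lambda/p^m\to H^0(\mathcal X,\omega/p^m)$ whose value at every $\xi\in S_\infty$ is the period matrix modulo $p^m$.*

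*Proof.* An element $\lambda\in\Lambda/p^m$ gives a character $\chi_\lambda$ of $\mathcal E[p^m]$ over $S_m$. We claim that this function on the flat $\mathcal X$-scheme $\mathcal E[p^m]$ is regular along the whole unit section.

This can be checked over the henselizations of the local rings of $\mathcal X$, which are normal domains. Over such a ring $\mathcal E[p^m]$ has a finite part, and $\chi_\lambda$ is a point of its Cartier dual with values in the fraction field. The Cartier dual is finite, so this point is integral by normality. This proves the claim.

The class of $\chi_\lambda-1$ in the conormal sheaf $\omega/p^m$ is the required section. ∎

Let $\bar S$ be the generic fibre of $\mathcal X$. The compact space $\bar S^{\rm an}$ is covered by finitely many affinoids, coming from affine opens of the $p$-adic completion of $\mathcal X$ on which $\omega$ is free. On each of them, lift the map of Lemma 5 to an integral matrix $(\tilde a\ \tilde b)$ of analytic functions. Lifting $\mathrm{Ha}$ in the same way shows that $\mathrm{Hdg}$ is continuous on $\bar S^{\rm an}$. The closed domain $S(v)$ is the image of $\{\mathrm{Hdg}\le v,\ \|\tilde b\|\le p^{-1}\}\subset S_m^{\rm an}$.

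Where $\mathrm{val}\det\tilde a<1/p$, we have $\|p^m\tilde a^{-1}\|<p^{-n-1}$. Consider there a condition bounding $\|\tilde a^{-1}\tilde b\|$, or $\|\tilde a^{-1}\tau-1\|$ for a frame $\tau$, by $p^{-r}$ with $r\le n+1$. Whether strict or not, it does not depend on the lift. At a point $\xi$ it is equivalent to the same condition on $(a\ b)$. Such conditions therefore glue. The strict ones define open sets, since the cover is finite and closed.

**Proposition 6.** *There is $v_n\in(0,\frac{p-1}{p})$ such that, for $v\le v_n$, every $\bar{\mathbb Q}_p$-point of $S(v)$ has an $(n+1)$-good lift to $S_\infty$.*

*Proof.* For $\gamma$ in a set of representatives of $G(\mathbb Z/p^m)$, write $(\tilde a\ \tilde b)\gamma=(a_\gamma\ b_\gamma)$. Consider the closed set and the open set
$$Z_\gamma=\{|\det a_\gamma|=1,\ \|b_\gamma\|\le p^{-m}\}\ \subset\ Z^+_\gamma=\{\mathrm{val}\det a_\gamma<1/p,\ \|a_\gamma^{-1}b_\gamma\|<p^{-n-1}\}$$
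in $\bar S^{\rm an}$. By Lemma 1(ii) and (A1), the closed set $\bigcup Z_\gamma$ contains the whole locus $\mathrm{Hdg}=0$.

So $\mathrm{Hdg}$ is positive on the compact complement of $\bigcup Z_\gamma^+$, and it exceeds some $v_n\in(0,\frac{p-1}{p})$ there. Thus every $\xi$ with $\mathrm{Hdg}\le v_n$ can be written as $\xi=\xi'\gamma$, with $\xi'$ being $(n+1)$-good and $\gamma\in G(\mathbb Z_p)$.

Suppose that $\xi$ lies above $x\in S(v)$. Then $\|b(\xi)\|<p^{-1/p}$, so $\|a(\xi')^{-1}b(\xi)\|<1$. By (4), $\gamma_{01}\equiv0\pmod p$. Choose $\gamma'\in P(\mathbb Z_p)$ congruent to $\gamma$ modulo $p$. Then $\xi'\gamma'$ lies above $x$, and it is $(n+1)$-good by Lemma 4. ∎

The proof also shows that $S(v)$ is cut out in $\{\mathrm{Hdg}\le v\}$ by the open condition $\|\tilde b\|<p^{-1/p}$, and that it surjects onto the corresponding locus at hyperspecial level. This justifies comment 3 of the introduction.

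From now on, $0<v\le v_n$ is rational. Put $F_m=F\times_SS_m$. Let $\bar F$ be the normalization of the Zariski closure of $F_m$ in the frame bundle of $\omega$ over $\bar S$. For $r\in\{n,n+1\}$, define $\bar D(r,v)\subset\bar F^{\rm an}$ by
$$\mathrm{val}\det\tilde a\le\frac v{p-1},\qquad\|\tilde a^{-1}\tilde b\|\le p^{-r},\qquad\|\tilde a^{-1}\tau-1\|\le p^{-r}. \tag{5}$$
Over each affinoid of our cover, this is finite over the product of a rational domain and a polydisc. So $\bar D(r,v)$ is a compact analytic domain. On $\bar D(n+1,v/p)$, all three inequalities for $(n,v)$ are strict. Hence
$$\bar D(n+1,v/p)\ \text{ lies in the interior of }\ \bar D(n,v). \tag{6}$$

Put $D(r,v)=\bar D(r,v)\cap F_m^{\rm an}$. Let $F(r,v)\subset F^{\rm an}$ and $Y(r,v)\subset Y^{\rm an}$ be its images. Applying (A2) over the affinoids of $S^{\rm an}$ shows that these are closed analytic domains. They lie over $S(v)$. By Lemmas 1(i) and 2, the fibre at a $\bar{\mathbb Q}_p$-point $x$ of $S(v)$ is
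$$F(r,v)_x=\bigcup_{\xi\ r\text{-good above }x}a(\xi)\,M_r. \tag{7}$$

**Proposition 7.** *The map $F(n,v)\to S(v)$ is a $J^{(n)}$-torsor. It is trivial over a finite étale Galois cover of some neighbourhood of each point.*

*Proof.* By Proposition 6, the union (7) is non-empty. Fix an $n$-good $\xi$ above $x$. By Lemma 4, the other $n$-good lifts are the $\xi\gamma$ with $\gamma\in I$ and $\gamma\bmod p^n\in P$. For these $\gamma$, the block $\gamma_{00}$ runs through $J$ modulo $p^n$. Hence
$$F(n,v)_x=a(\xi)J^{(n)}. \tag{8}$$

It remains to find local sections. Let $\Omega\subset F_m^{\rm an}$ be the open set where $\mathrm{val}\det\tilde a<1/p$ and the last two inequalities of (5) hold strictly for $r=n$. It is smooth over $S^{\rm an}$. By Lemma 2, its part over $S(v)$ lies in $D(n,v)$.

The set $\Omega$ contains $D(n+1,v)$. The image of $D(n+1,v)$ in $S^{\rm an}$ is closed, so it is all of $S(v)$ by Proposition 6 and (A1). Now (A2), applied to $\Omega\to S^{\rm an}$, gives sections $\sigma$ of $F(n,v)$ over finite étale covers of neighbourhoods. We may take the covers Galois. Over such a cover, $F(n,v)=\sigma J^{(n)}$ by (8) and (A1). ∎

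## 4. Proof of the theorem

Define $\omega^\kappa$ as the sheaf on $S(v)\times\mathcal U$ of analytic functions $f$ on $Y(n,v)\times\mathcal U$ such that
$$f(ys)=\kappa(s)f(y)\qquad(s\in T^{(n)}).$$
Give $H_\kappa$ the supremum norm.

**Proof of (a).** Let $W\subset S(v)$ be an affinoid with a Galois cover $W'$ trivializing $F(n,v)$, and let $\Gamma$ be its Galois group. Over $W'$, the Iwahori decomposition identifies $Y(n,v)$ with $W'\times\bar N^{(n)}\times T^{(n)}$. So $\omega^\kappa\cong\mathcal O\hat\otimes V_\kappa$ there, and
$$\omega^\kappa(W\times\mathcal U)=\big(\mathcal O(W')\hat\otimes\mathcal O(\bar N^{(n)})\hat\otimes R\big)^\Gamma .$$
The invariants are the image of the averaging idempotent. Their formation therefore commutes with $\hat\otimes_RR'$.

**Proof of (b).** The map is restriction of functions from $Y$ to $Y(n,v)$. Over $W'$, it is restriction of functions from $M$ to $J^{(n)}$. It is injective because $J^{(n)}$ is Zariski dense in $M$. If $M=T$, both sides are free of rank one on the function $k$. Compatibility with the Hecke operators will be clear from their definitions.

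**Proof of (c).** As $K^p$ shrinks, $G(\mathbb A_f^p)$ acts on the tower of varieties $Y$, commuting with $T$. It acts through prime-to-$p$ quasi-isogenies. These identify $T_pA$, $\omega^+$, $\alpha$ and $\mathrm{Hdg}$. By (7), the action preserves the preimages of $Y(n,v)$. So $H_\kappa$ is the module of $K^p$-invariants of a smooth representation of $G(\mathbb A_f^p)$ by isometries, and the Hecke algebra acts on it.

**Proof of (d).** *Definition of $U$.* The double coset $ItI$ defines a finite étale algebraic correspondence $p_1,p_2:Y_t\to Y$. We compose $p_2$ with right translation by $t_0$ and keep the name $p_2$. Both maps commute with $T$.

By (3) and the Iwahori decomposition, $I/(I\cap tIt^{-1})$ has representatives $u\in\mathbf N(\mathbb Z_p)$. The correspondence sends the class of $(\xi,\tau)$ to the classes of the pairs $(\xi ut,\tau t_0)$. We claim that
$$p_2\big(p_1^{-1}Y(n,v)\big)\ \subset\ Y(n+1,v/p)\cdot T_n\ \subset\ Y(n,v). \tag{9}$$

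The second inclusion is clear. The middle set is closed, so by (A1) we can check the first inclusion on points. Let $\xi$ be $n$-good with $\mathrm{Hdg}\le v$, and let $\tau\in a(\xi)M_n$. Put $\xi'=\xi u$. By Lemma 4, $\xi'$ is $n$-good and $a(\xi')\in a(\xi)u_{00}M_n$, with $u_{00}\in N$. Since $M_n=\bar N_nT_nN_n$ is normalized by $u_{00}$,
$$\tau\in a(\xi')\,\bar N_n\,T_n\,N .$$

By (1), we have $a(\xi't)=a(\xi')t_0$ and $z(\xi't)=t_0^{-1}z(\xi')t_1$. By (3), the latter is divisible by $p^{n+1}$. Lemmas 2 and 3 then show that $\xi't$ is $(n+1)$-good, with $\mathrm{Hdg}\le v/p$. Finally, (3) gives $t_0^{-1}\bar N_nt_0\subset\bar N_{n+1}$. Therefore
$$\tau t_0\in a(\xi't)\,\bar N_{n+1}\,T_n\,N,$$
which proves (9).

By (9), the formula $Uf=\mathrm{Tr}_{p_1}(p_2^*f)$ defines an operator on $H_\kappa$. It commutes with the operators in (c), because the actions of $G(\mathbb Q_p)$ and $G(\mathbb A_f^p)$ commute. All the correspondences are independent of $\kappa$, so all the operators commute with specialization. On $\omega^k_{\rm cl}$, the operator $U$ is the classical operator $[ItI]$ multiplied by the normalizing constant $k(t_0)$.

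*Complete continuity.* The character $\kappa$ is bounded on the affinoid group $T_n$, so $|\kappa|=1$ there. Hence (9) gives
$$\|Uf\|\le\sup_{Y(n+1,v/p)\times\mathcal U}|f|. \tag{10}$$

By (6) and compactness, there are finitely many pairs of affinoids $Q_i'\subset Q_i\subset\bar D(n,v)$ such that $Q_i'$ lies in the interior of $Q_i$ in $\bar F^{\rm an}$, and the $Q'_i$ cover $\bar D(n+1,v/p)$.

Let $f\in H_\kappa$. Its pullback to $D(n,v)\times\mathcal U$ is bounded. By (A3), it extends to the normal space $\bar D(n,v)\times\mathcal U$, with the same norm. We obtain a map
$$\mathrm{res}:H_\kappa\longrightarrow\prod_i\mathcal O(Q_i)\hat\otimes R\longrightarrow E:=\prod_i\mathcal O(Q'_i)\hat\otimes R .$$
By (A4), $\mathrm{res}$ is a limit of finite rank operators. By (10),
$$\|Uf\|\le\|\mathrm{res}\,f\|. \tag{11}$$

If $R$ is a field, (11) gives $U=U'\circ\mathrm{res}$, with $U'$ continuous on the closure of the image of $\mathrm{res}$. The Banach space $E$ is of countable type, so its closed subspaces are complemented [vR, Ch. 3]. Thus $U'$ extends to $E$, and $U$ is a limit of finite rank operators.

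In the case of a family, $R^\circ$ is noetherian. Since $\mathrm{res}$ is a limit of finite rank operators, the image of $H_\kappa^\circ$ in $E^\circ/p^j$ is finitely generated. By (11), the image of $U$ on $H^\circ_\kappa/p^j$ is a quotient of it. This completes the proof. ∎

**Remark.** The operator used in [Bra] corresponds to $t=\mu(p)$. The computation above defines this operator on $H_\kappa$ too, with $n$ in place of $n+1$ in (9). If $M$ is a torus, $\mu(p)$ satisfies (3), and the operator is completely continuous. In general, as in [AIP], we also contract the variables of $V_\kappa$. This is the purpose of the last condition in (3).
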